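\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathbf p}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sS}{\mathcal S}

\title[Variations of the Symanzik ratio]{Variations of the Symanzik ratio: optimal bounds and extension to Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini proved that the ratio of the two Symanzik polynomials of a graph with long edges changes by a bounded amount when a bounded matrix is added to the diagonal matrix of edge lengths. We compute the best possible bound in this theorem, for every graph, every lower bound on the lengths and every norm on the edge space, and we find the threshold below which no bound exists.

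We then determine how far the theorem extends. Diagonal matrices can be replaced by a cone of positive definite matrices exactly when that cone lies in a finitely generated cone of semidefinite matrices. The determinant can be replaced by any Lorentzian polynomial. For generating polynomials of families of sets of equal size, boundedness of the variation characterizes matroids, and the optimal constant can be exponential in the number of elements.
\end{abstract}

\maketitle

\section{Introduction}

The parametric form of a Feynman amplitude involves the ratio of two polynomials attached to a graph. Let $G=(V,E)$ be a finite connected graph, possibly with loops and multiple edges, with $n$ vertices, $m$ edges and genus $h=m-n+1$. Let $\p\in\R^V$ be a non-zero vector of external momenta with $\sum_v\p_v=0$. The Symanzik polynomials are
\[
\psi_G(y)=\sum_T\prod_{e\notin T}y_e,\qquad \phi_G(\p,y)=\sum_Fq(F)\prod_{e\notin F}y_e .
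\]
Here $T$ runs over spanning trees, $F$ runs over spanning 2-forests, and $q(F)$ is the square of the total momentum in either component of $F$.

Amini, Bloch, Burgos Gil and Fres\'an~\cite{ABBF} showed that $\phi_G/\psi_G$ governs the Archimedean height pairing on degenerating curves. The fact behind this, isolated by Amini~\cite{Am}, is that the ratio is stable under bounded perturbations of the geometry of the graph. This paper gives the optimal form of that stability theorem.

\subsection{The determinantal form of the ratio}
Orient the edges, let $H=H_1(G,\R)\subset\R^E$, and choose $\omega\in\R^E$ with boundary $\p$. Let $M$ be a matrix whose rows form a basis of $H$, and let $N$ be obtained from $M$ by adding the row $\omega$. For a complex $m\times m$ matrix $Z$ such that $MZM^\tau$ is invertible, where $\tau$ denotes transposition, put
\[
R(Z):=\frac{\det(NZN^\tau)}{\det(MZM^\tau)} .
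\]
For $Y=\mathrm{diag}(y_e)$ we have $R(Y)=\phi_G(\p,y)/\psi_G(y)$, see~\cite{Am}. We study the variation
\[
\Delta(Y,A):=R(Y+A)-R(Y).
\]
These definitions make sense for any subspace $H\subset\R^E$ and any $\omega\notin H$.

\medskip
\noindent\textbf{Notation.} A set $K\subset E$ is \emph{spanning} if $H+\R^K=\R^E$. For such a set, $P_K$ is the orthogonal projection onto $H_K:=H\cap\R^K$, and $x_K$ is the element of $(\omega+H)\cap\R^K$ of least Euclidean norm. A \emph{tree} is a spanning set $T$ with $H_T=0$. For a graph, spanning sets are connected spanning subgraphs, trees are spanning trees, and $x_T$ is the unique flow on $T$ with boundary $\p$.

\subsection{Statement of the main theorem}
Theorem~1.1 of~\cite{Am} asserts that $\Delta(Y,A)$ is bounded if $A$ is real with bounded entries, the two perturbed matrices are invertible, and all $y_e$ are large enough. Neither the bound nor the threshold is specified. Both are as follows.

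\begin{thm}\label{thm:graph}
Let $\rho=\frac12\sum_v|\p_v|$ and $a>0$. Suppose that $A$ is a complex matrix with $|A_{ef}|\le a$ for all $e,f$, and that $y_e\ge C>am$ for all $e$. Then $M(Y+A)M^\tau$ is invertible and
\[
|\Delta(Y,A)|\le\frac{a\,(n-1)^2\rho^2}{1-ah/C}.
\]
For all $n\ge2$, $h\ge0$ and $C>am$, equality occurs for some graph and some real $A$. For all $n\ge 2$, $h\ge1$ and $C<am$, there is a graph for which $\Delta(Y,A)$ is unbounded under the remaining hypotheses.
\end{thm}

This follows from our main result, which gives the optimal constant for each individual graph and each norm. Let $\K$ be $\R$ or $\C$, and let $\|\cdot\|$ be a norm on $\K^E$. Writing $*$ for the conjugate transpose, put
\[
\|\sigma\|_*=\max_{\|u\|\le1}|\sigma^*u|,\qquad
\|A\|=\max_{\|u\|,\|v\|\le1}|v^*Au|,\qquad
\kappa=\max_{0\neq c\in H\otimes\K}\frac{\|c\|^2}{\|c\|_2^2},
\]
with $\kappa=0$ if $H=0$. The $\ell^1$ norm gives $\|A\|=\max|A_{ef}|$, and the $\ell^2$ norm gives the operator norm. For $C,a>0$, let $S(C,a)$ be the supremum of $|\Delta(Y,A)|$ over all $y$ with $y_e\ge C$ and all $A\in\mathrm{Mat}_{m\times m}(\K)$ with $\|A\|\le a$ for which it is defined.

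\begin{thm}\label{thm:main}
Let $H\subset\R^E$ be any subspace and let $\omega\notin H$.
\begin{enumerate}
\item If $C>a\kappa$, then $M(Y+A)M^\tau$ is invertible for all such $y$ and all $\|A\|\le a$, and
\[
S(C,a)=\max_{K\ \mathrm{spanning}}\ \max_{\|\sigma\|_*\le1}\ \frac{a\,|\sigma^*x_K|^2}{1-\frac aC\|P_K\sigma\|_2^2}.
\]
\item If $C=a\kappa$, then $S(C,a)=\lim_{a'\uparrow a}S(C,a')$.
\item If $C<a\kappa$, then $S(C,a)=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:trees}
For every norm, $\lim_{C\to\infty}S(C,a)=a\max_T\|x_T\|^2$, where $T$ runs over the trees. For the $\ell^2$ norm, $S(C,a)=a\max_T\|x_T\|_2^2$ for all $C\ge a$.
\end{cor}

For example, let $\p$ be the difference of two vertices, and let $L$ be the largest number of edges in a path joining them. The limiting constant is $aL^2$ for entries bounded by $a$, and $aL$ for operator norm bounded by $a$. We also show that only the cycles of $G$ need to be long, see Corollary~\ref{cor:girth}.

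The proof has two steps. For fixed $Y$, the worst perturbation is Hermitian of rank one. Its effect is a convex function of a point which stays in a fixed polytope as $y$ varies.

\medskip
Two other results are close to that of~\cite{Am}. Burgos Gil, Holmes and de Jong~\cite{BHJ} prove boundedness for symmetric perturbations of positive combinations of fixed semidefinite matrices. Piquerez~\cite{Pi} extends Amini's theorem to simplicial complexes and to Symanzik polynomials of any even order. Both results are qualitative, and both concern configurations given by linear algebra.

\subsection{Boundedness of variation beyond graphs}
We first ask which matrices can replace the diagonal ones. The finite generation assumed in~\cite{BHJ} turns out to be necessary.

\begin{thm}\label{thm:cone}
Let $\sS$ be a non-empty set of real symmetric positive definite $m\times m$ matrices, stable under multiplication by positive scalars. The following are equivalent.
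\begin{enumerate}
\item For every subspace $H\subset\R^m$ and every $\omega\notin H$, there are $c,C>0$ such that $|\Delta(Z,A)|\le c$ whenever $Z\in\sS$, $Z\succeq CI$ and $\max|A_{ef}|\le1$.
\item $\sS$ lies in a convex cone generated by finitely many positive semidefinite matrices.
\end{enumerate}
\end{thm}

The new implication is $(1)\Rightarrow(2)$. The other one rests on the boundedness of weighted projections, due to Forsgren and Sporre~\cite{FS} after work of Dikin, Stewart~\cite{St} and Todd.

\medskip
We next ask what can replace the determinant. Let $\sC$ be a convex cone spanning a finite dimensional real vector space $W$, and fix a norm on $W\otimes\C$. Call a homogeneous polynomial $F$ on $W$ \emph{Lorentzian on $\sC$} if, for all $u_1,\dots,u_k\in\sC$, the polynomial $F(\sum z_ju_j)$ is Lorentzian in the sense of Br\"and\'en and Huh~\cite{BH}, possibly zero; compare~\cite{BL}. Examples are hyperbolic polynomials, volume polynomials of convex bodies and of nef divisors, and basis generating polynomials of matroids. We write $D_b$ for the derivative in the direction $b$.

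\begin{thm}\label{thm:lor}
Let $F$ be Lorentzian on $\sC$, and let $b,v_1,\dots,v_m\in\sC$ satisfy $D_bF(\sum v_i)\ne0$. There is $c>0$ such that, for all $y\in\R_{>0}^m$ and $w\in W\otimes\C$ with $\min y_i\ge c\|w\|$, we have $D_bF(\sum y_iv_i+w)\neq0$ and
\[
\Bigl|\frac F{D_bF}\Bigl(\sum y_iv_i+w\Bigr)-\frac F{D_bF}\Bigl(\sum y_iv_i\Bigr)\Bigr|\le c\,\|w\|.
\]
\end{thm}

Take for $F$ the determinant on Hermitian matrices of size $h+1$, for $\sC$ the semidefinite cone, and $b=\mathrm{diag}(0,\dots,0,1)$. Then $W\otimes\C$ consists of all complex matrices. We recover the boundedness results of~\cite{Am} and~\cite{BHJ}, the latter without the symmetry assumption. For families of sets, Theorem~\ref{thm:lor} has a converse.

\begin{thm}\label{thm:mat}
Let $\sB$ be a non-empty family of subsets of $[m]=\{1,\dots,m\}$, all of the same size. Put $F=\sum_{B\in\sB}\prod_{i\in B}y_i$, and $R_e=F/\partial_eF$ whenever $\partial_eF\ne0$.
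\begin{enumerate}
\item $\sB$ is the set of bases of a matroid if and only if, for every such $e$ and every $w\in\R^m$, the difference $R_e(y+w)-R_e(y)$ is bounded for $\min y_i$ large.
\item Let $\Lambda_m$ be the supremum of $|\partial_fR_e(y)|$ over all matroids on $m\ge2$ elements, all $e,f$ and all $y\in\R^m_{>0}$. Then $2^{\lfloor(m-2)/22\rfloor}\le\Lambda_m\le4^m$.
\end{enumerate}
\end{thm}

So stability holds for all matroids, representable or not, but the polynomial bound of Theorem~\ref{thm:graph} does not. We do not determine the optimal constant in Theorem~\ref{thm:lor}, nor the exact growth rate of $\Lambda_m$.

\section{Electrical flows}\label{sec:flows}

Fix a subspace $H\subset\R^E$, a vector $\omega\notin H$ and a norm on $\K^E$.

\subsection{The worst perturbation}
In this subsection $Y$ is any real symmetric positive definite matrix. Put
\[
\Gamma=\Gamma_Y:=M^\tau(MYM^\tau)^{-1}M,\qquad x=x_Y:=\omega-\Gamma Y\omega .
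\]
The matrix $\Gamma$ is positive semidefinite, and the pair $(x,\Gamma)$ is characterized by
\begin{equation}\label{eq:char}
x\in\omega+H,\qquad \mathrm{im}\,\Gamma\subset H,\qquad c^\tau Yx=0\ \text{ and }\ c^\tau Y\Gamma=c^\tau\quad\text{for all }c\in H.
\end{equation}
For a graph with resistances $y_e$, the vector $x$ is the electrical flow with boundary $\p$.

For $c\in H\otimes\K$ we have $\sigma^*c=(\Gamma\sigma)^*Yc$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
|\sigma^*c|^2\le(\sigma^*\Gamma\sigma)(c^*Yc),
\end{equation}
with equality for $c=\Gamma\sigma$. Therefore
\[
\theta=\theta(Y):=\max_{\|\sigma\|_*\le1}\sigma^*\Gamma\sigma=\max_{0\ne c\in H\otimes\K}\frac{\|c\|^2}{c^*Yc}.
\]
In particular $\theta(Y)\le\kappa/C$ if $Y\succeq CI$, with equality for $Y=CI$.

\begin{lem}\label{lem:schur}
If $M(Y+A)M^\tau$ is invertible, there is $u\in x+H\otimes\K$ such that
\begin{equation}\label{eq:u}
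M(Y+A)u=0,\qquad u=x-\Gamma Au,\qquad\Delta(Y,A)=x^\tau Au .
\end{equation}
Invertibility holds if $\|A\|\le a$ and $a\theta<1$, and then
\begin{equation}\label{eq:first}
|\Delta(Y,A)|\le\frac{a\|x\|^2}{1-a\theta},\qquad
|\Delta(Y,A)-x^\tau Ax|\le\frac{a^2\theta\,\|x\|^2}{1-a\theta}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z=Y+A$ and $u=\omega-M^\tau(MZM^\tau)^{-1}MZ\omega$. Then $MZu=0$, and the Schur complement formula gives $R(Z)=\omega^\tau Zu=x^\tau Zu$. Likewise $R(Y)=x^\tau Yx=x^\tau Yu$. Subtracting gives the last identity in~\eqref{eq:u}. The second follows from $\Gamma Zu=0$ and $\Gamma Yu=u-x$.

If $a\theta<1$, then $|c^*Ac|\le a\|c\|^2<c^*Yc$ for $0\neq c\in H\otimes\K$, which gives invertibility. Moreover $\|\Gamma Au\|\le\theta\|Au\|_*\le a\theta\|u\|$. Thus $\|u\|\le\|x\|/(1-a\theta)$ and $\|u-x\|\le a\theta\|u\|$, and~\eqref{eq:first} follows.
\end{proof}

The next proposition computes the largest variation at a given $Y$. Rank one matrices play a similar extremal role in Rohn's theory of interval matrices~\cite{Ro}.

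\begin{prop}\label{prop:rankone}
If $a\theta<1$, then
\[
\max_{\|A\|\le a}|\Delta(Y,A)|=\max_{\|\sigma\|_*\le1}\frac{a\,|\sigma^*x|^2}{1-a\,\sigma^*\Gamma\sigma}.
\]
If $a\theta>1$, then $\Delta(Y,A)$ is unbounded for $\|A\|\le a$.
\end{prop}

\begin{proof}
Let $A=-t\sigma\sigma^*$ with $t>0$ and $t\sigma^*\Gamma\sigma<1$. Then $\|A\|=t\|\sigma\|_*^2$, and $M(Y+A)M^\tau$ is positive definite by~\eqref{eq:CS}. From~\eqref{eq:u} we get $\sigma^*u=\sigma^*x/(1-t\sigma^*\Gamma\sigma)$, and so
\begin{equation}\label{eq:rankone}
\Delta(Y,-t\sigma\sigma^*)=-\frac{t\,|\sigma^*x|^2}{1-t\,\sigma^*\Gamma\sigma}.
\end{equation}

Suppose that $a\theta>1$. The conditions $\|\sigma\|_*<1$ and $a\sigma^*\Gamma\sigma>1$ define a non-empty open set. As $x\ne0$, it contains some $\sigma$ with $\sigma^*x\ne0$. Then~\eqref{eq:rankone} tends to $-\infty$ as $t$ increases to $1/\sigma^*\Gamma\sigma<a$.

Suppose now that $a\theta<1$, and let $s$ be the right hand side in the statement. By~\eqref{eq:rankone}, the value $s$ is attained. For the upper bound we first show that
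\begin{equation}\label{eq:key}
a\|x+c\|^2\le s+c^*Yc\qquad\text{for all }c\in H\otimes\K .
\end{equation}
Let $\|\sigma\|_*\le1$ and put $r=a\sigma^*\Gamma\sigma<1$. The definition of $s$, \eqref{eq:CS} and Cauchy--Schwarz give
\[
\sqrt a\,|\sigma^*(x+c)|\le\sqrt{1-r}\,\sqrt s+\sqrt r\,\sqrt{c^*Yc}\le\sqrt{s+c^*Yc}.
\]
Maximizing over $\sigma$ proves~\eqref{eq:key}.

Now let $\|A\|\le a$, and write $u=x+c$ in Lemma~\ref{lem:schur}. Since $c^*(Y+A)u=0$ and $c^*Yx=0$, we have $c^*Au=-c^*Yc$. Choose $\lambda\in\K$ with $|\lambda|=1$ and $\bar\lambda\Delta(Y,A)=|\Delta(Y,A)|$. Applying~\eqref{eq:key} twice,
\[
|\Delta(Y,A)|+c^*Yc=(\lambda x-c)^*Au\le a\,\|x-\bar\lambda c\|\,\|x+c\|\le s+c^*Yc .
\]
Hence $|\Delta(Y,A)|\le s$.
\end{proof}

\subsection{The worst edge lengths}
We return to diagonal matrices $Y$. The second part of the following proposition is classical, and goes back to Kirchhoff for graphs. We need the refinement given by the first part.

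\begin{prop}\label{prop:hull}
\begin{enumerate}
\item If $y_e\ge C>0$ for all $e$, then $(x_Y,C\Gamma_Y)$ lies in the convex hull $\Pi$ of the pairs $(x_K,P_K)$, with $K$ spanning. Each $(x_K,P_K)$ is a limit of such pairs $(x_Y,C\Gamma_Y)$.
\item All the vectors $x_Y$ and $x_K$ lie in the convex hull of the vectors $x_T$, with $T$ a tree.
\end{enumerate}
\end{prop}

\begin{proof}
For $K$ spanning, let $\pi(K,y)=(x,\Gamma)$ be the pair defined by~\eqref{eq:char} with $H$ replaced by $H_K$ and $\omega+H$ by $(\omega+H)\cap\R^K$. Thus $\pi(E,y)=(x_Y,\Gamma_Y)$, and $\pi(K,y)=(x_K,P_K/C)$ if $y_e=C$ for all $e\in K$.

Fix $e\in K$, and let $g\in H_K$ be the column of $\Gamma$ indexed by $e$. Then $c^\tau Yg=c_e$ for all $c\in H_K$. In particular $g_e=g^\tau Yg\ge0$. Also, $g\ne0$ if and only if some $c\in H_K$ has $c_e\ne0$, that is, if and only if $K-e$ is spanning. Substitution in~\eqref{eq:char} shows that increasing $y_e$ by $s\ge0$ changes $\pi(K,y)$ into
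\[
\bigl(x-t\,x_e\,g,\ \Gamma-t\,gg^\tau\bigr),\qquad t=\frac s{1+sg_e}.
\]
If $g=0$, the pair does not move. Otherwise $t$ runs through $[0,1/g_e)$. At $t=1/g_e$, both members of the pair have zero $e$-th row, and they satisfy the conditions defining $\pi(K-e,y)$. So, as $y_e$ increases to infinity, the pair moves along the segment from $\pi(K,y)$ to $\pi(K-e,y)$ and converges to the latter.

The first assertion of (1) now follows, for all $\pi(K,y)$, by induction on the number of $e\in K$ with $y_e>C$. The second follows by deleting the elements of $E\setminus K$ one at a time, since all the intermediate sets are spanning.

For (2), fix $Y$ and let $C\to0$. The polytope $\Pi$ does not depend on $C$, so $(x_Y,0)\in\Pi$. As the $P_K$ are positive semidefinite, a convex combination representing $(x_Y,0)$ involves only sets with $P_K=0$, which are trees. The statement for $x_K$ follows by taking limits.
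\end{proof}

\section{Proof of Theorems~\ref{thm:graph} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C>a\kappa$. Then $a\theta(Y)<1$ whenever all $y_e\ge C$. Invertibility follows from Lemma~\ref{lem:schur}, and Proposition~\ref{prop:rankone} gives
\[
S(C,a)=\sup_y\max_{\|\sigma\|_*\le1}f_\sigma(x_Y,C\Gamma_Y),\qquad
f_\sigma(x,P):=\frac{a\,|\sigma^*x|^2}{1-\frac aC\sigma^*P\sigma}.
\]
Since $\sigma^*P_K\sigma\le\sigma^*P_E\sigma\le\theta(I)=\kappa$, the denominator is a positive affine function on $\Pi$. The function $(\zeta,t)\mapsto|\zeta|^2/t$ is convex for $t>0$, so $f_\sigma$ is continuous and convex on $\Pi$. By Proposition~\ref{prop:hull}(1), its supremum over the pairs $(x_Y,C\Gamma_Y)$ equals $\max_Kf_\sigma(x_K,P_K)$. This proves (1).

Part (2) holds because $\Delta(Y,A)=\lim_{t\uparrow1}\Delta(Y,tA)$ whenever the left side is defined. Part (3) is Proposition~\ref{prop:rankone} for $Y=CI$.
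\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Proposition~\ref{prop:hull}(2) gives $\max_K\|x_K\|=\max_T\|x_T\|$, and the first statement follows. For the $\ell^2$ norm we have $\kappa\le1$. As $x_K$ is orthogonal to $H_K$,
\begin{equation}\label{eq:bessel}
|\sigma^*x_K|^2\le\|x_K\|_2^2\,\bigl(\|\sigma\|_2^2-\|P_K\sigma\|_2^2\bigr).
\end{equation}
So for $C>a$ the term of $K$ in Theorem~\ref{thm:main}(1) is at most $a\|x_K\|_2^2$, with equality for trees. The case $C=a$ follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Use the $\ell^1$ norm on $\C^E$. Then $\kappa\le m$, and $\|\sigma\|_*\le1$ implies $\|\sigma\|_2^2\le m$. A flow $x_T$ has at most $n-1$ non-zero entries. Each is the total momentum on one side of a cut, so has absolute value at most $\rho$. By Proposition~\ref{prop:hull}(2),
\[
\|x_K\|_1\le(n-1)\rho,\qquad\|x_K\|_2^2\le(n-1)\rho^2 .
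\]
Write $|\sigma^*x_K|^2=q\,(n-1)\rho^2$. The first inequality gives $q\le n-1$. The second, with~\eqref{eq:bessel}, gives $\|P_K\sigma\|_2^2\le m-q$. Each term in Theorem~\ref{thm:main}(1) is therefore at most
\[
a(n-1)\rho^2\,\frac q{1-\frac aC(m-q)} .
\]
Since $C>am$, this increases with $q$. Its value at $q=n-1$ is the stated bound.

For equality, let $G$ be a consistently oriented path on $n$ vertices with $h$ loops attached, with momenta $\pm\rho$ at its ends. Take $Y=CI$ and $A=-a\sigma\sigma^\tau$, where $\sigma=(1,\dots,1)^\tau$. Then $|\sigma^\tau x|=(n-1)\rho$ and $\sigma^\tau\Gamma\sigma=h/C$, and~\eqref{eq:rankone} applies.

Finally, for an oriented $n$-cycle with $h-1$ loops attached, $H$ contains $(1,\dots,1)^\tau$. So $\kappa=m$, already over $\R$, and Theorem~\ref{thm:main}(3) gives the last assertion.
\end{proof}

The lower bound on all edge lengths can be replaced by one on the lengths of cycles, and the latter cannot be dropped.

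\begin{cor}\label{cor:girth}
Let $h\ge1$ and $y\in\R^E_{>0}$, and let $\ell$ be the least $y$-length of a cycle of $G$. Consider complex matrices with $|A_{ef}|\le a$. If $\ell\ge4ahn^2$, then
\[
|\Delta(Y,A)|\le2a(n-1)^2\rho^2,\qquad|\Delta(Y,A)-x_Y^\tau Ax_Y|\le4a^2hn^4\rho^2/\ell .
\]
If $\ell<a$, then $\Delta(Y,A)$ is unbounded as a function of $A$.
\end{cor}

\begin{proof}
We have $\|x_Y\|_1\le(n-1)\rho$ as above. By~\eqref{eq:first} and Proposition~\ref{prop:rankone}, it suffices to show that $1/\ell\le\theta(Y)\le2hn^2/\ell$ for the $\ell^1$ norm. A shortest cycle gives the lower bound.

A real $c\in H$ is a sum $\sum t_i\gamma_i$, with $t_i>0$, of at most $h$ cycles whose signs agree with those of $c$. Indeed, subtracting the largest possible multiple of one such cycle lowers the genus of the support. Hence
\[
c^\tau Yc\ge\ell\sum t_i^2\ge\frac\ell h\Bigl(\sum t_i\Bigr)^2\ge\frac\ell{hn^2}\|c\|_1^2 .
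\]
Treating real and imaginary parts separately costs a factor of two.
\end{proof}

\section{Proof of Theorem~\ref{thm:cone}}

We have $x_{tZ}=x_Z$ and $\theta(tZ)=\theta(Z)/t$. So~\eqref{eq:first} gives $\|x_Z\|_2^2=\lim_{t\to\infty}\Delta(tZ,I)$. Together with the first inequality in~\eqref{eq:first}, this shows that (1) is equivalent to
\begin{itemize}
\item[$(1')$] for every $H$ and $\omega\notin H$, the vectors $x_Z$ with $Z\in\sS$ form a bounded set.
\end{itemize}

Assume (2). Splitting the generators into matrices of rank one, we can write each $Z\in\sS$ as $L^\tau YL$, with $L$ fixed and injective and $Y$ diagonal and non-negative. If $Y$ is positive, then $Lx_Z$ is the vector $x_Y$ for the pair $(LH,L\omega)$, which is bounded by Proposition~\ref{prop:hull}(2). The general case follows from the continuity of $x_Z$ on positive definite matrices. This proves $(1')$.

\medskip
Assume $(1')$. In the language of reduction theory, we cover $\sS$ by finitely many Siegel sets and place each in a polyhedral cone. The second step is a familiar one, compare~\cite[Chapter II]{AMRT}.

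Fix an orthonormal basis $o=(o_1,\dots,o_m)$ of $\R^m$. For $Z\in\sS$, let $x_j$ be the vector $x_Z$ for $H=\langle o_1,\dots,o_{j-1}\rangle$ and $\omega=o_j$. By $(1')$ we have $\|x_j\|_2\le\beta$, with $\beta$ depending on $o$ but not on $Z$. The basis $(x_j)$ is $Z$-orthogonal, and is unitriangular with respect to $o$. Its dual basis $(\ell_j)$ is therefore bounded independently of $Z$, and $\ell_j\in o_j+\langle o_{j+1},\dots,o_m\rangle$. With $d_j=x_j^\tau Zx_j$, we have
\[
Z=\sum_jd_j\,\ell_j\ell_j^\tau,\qquad\prod_jd_j=\det Z .
\]

Let $\sS_o$ be the set of $Z\in\sS$ having an orthonormal eigenbasis $o'$, with eigenvalues $\lambda_1\le\dots\le\lambda_m$, such that $\|o'_j-o_j\|_2<1/(2\beta)$ for all $j$. The orthogonal group is compact, so finitely many sets $\sS_o$ cover $\sS$. It suffices to prove (2) for one of them.

For $Z\in\sS_o$ we have $x_j^\tau o_j'\ge\frac12$, so $d_j\ge\lambda_j/4$. Since $\prod d_j=\prod\lambda_j$, also $d_j\le4^{m-1}\lambda_j$. Hence $d_j\ge\varepsilon d_{j-1}$, where $\varepsilon=4^{-m}$. Putting $d_0=0$, we obtain a non-negative combination
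\[
Z=\sum_i(d_i-\varepsilon d_{i-1})\,Q_i,\qquad Q_i:=\sum_{j\ge i}\varepsilon^{j-i}\ell_j\ell_j^\tau .
\]
Let $\Omega_i$ be the convex cone of positive semidefinite matrices with image exactly $\langle o_i,\dots,o_m\rangle$. It is open in its linear span. As the $\ell_j$ are bounded and unitriangular, $Q_i$ stays in a compact subset of $\Omega_i$. This subset is covered by finitely many simplices contained in $\Omega_i$. Their vertices, for $i=1,\dots,m$, generate a cone containing $\sS_o$. \qed

\section{Proof of Theorem~\ref{thm:lor}}

As in~\cite{Am}, we clear denominators and show that the large terms cancel. The point is that it is enough to check this when one set of variables tends to infinity at a common rate.

\subsection{A criterion for bounded variation}
Let $\phi(y,z)$ and $\psi(y,z)$ be homogeneous polynomials of degrees $d+1$ and $d$ in $y=(y_1,\dots,y_m)$ and further variables $z$. For $S\subset[m]$ and a polynomial $f$, let $\deg_Sf$ be the total degree of $f$ in $y_S=(y_i)_{i\in S}$, and let $f^S$ be the part of $f$ of that degree. Write $\alpha(S)=\sum_{i\in S}\alpha_i$.

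\begin{prop}\label{prop:crit}
Assume the following.
\begin{itemize}
\item[(a)] The coefficients of $\psi(y,0)$ are non-negative. For every chain $\emptyset\ne S_1\subsetneq\dots\subsetneq S_m=[m]$, some monomial $y^\mu$ of $\psi(y,0)$ has $\mu(S_k)=\deg_{S_k}\psi$ for all $k$.
\item[(b)] If $\deg_S\phi>\deg_S\psi$, then $\deg_S\phi=\deg_S\psi+1$ and $\phi^S/\psi^S$ depends only on $y_S$.
\end{itemize}
Then there is $c>0$ such that, for $y\in\R_{>0}^m$ and complex $z$ with $\min y_i\ge c\|z\|$, we have $\psi(y,z)\ne0$ and $|(\phi/\psi)(y,z)-(\phi/\psi)(y,0)|\le c\|z\|$.
\end{prop}

\begin{proof}
Put $Q=\phi(y,z)\psi(y,0)-\phi(y,0)\psi(y,z)$. We claim that
\begin{equation}\label{eq:degQ}
\deg_SQ\le2\deg_S\psi\qquad\text{for all }S.
\end{equation}
This is clear if $\deg_S\phi\le\deg_S\psi$. Otherwise, by (b), the only part of $Q$ which could violate it is $\phi^S(y,z)\psi^S(y,0)-\phi^S(y,0)\psi^S(y,z)$. This vanishes because $\phi^S/\psi^S$ does not depend on $z$.

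By homogeneity and relabeling, we may assume that $\|z\|=1$ and $y_1\ge\dots\ge y_m\ge y_{m+1}:=1$. Let $\mu$ be given by (a) for the chain $S_k=[k]$, so that $\mu([m])=d$. For every exponent $\alpha$,
\[
y^\alpha=\prod_{k=1}^m(y_k/y_{k+1})^{\alpha([k])}.
\]
Thus each monomial $y^\alpha z^\beta$ of $Q$ has $y^\alpha\le y^{2\mu}$, by~\eqref{eq:degQ}. Each monomial $y^\alpha z^\beta$ of $\psi$ with $\beta\ne0$ has $\alpha([k])\le\mu([k])$ for all $k$ and $\alpha([m])\le d-1$, so $y^\alpha\le y^\mu/y_m$.

Let $\delta>0$ be the coefficient of $y^\mu$ in $\psi$. Then $\psi(y,0)\ge\delta y^\mu$, and $|\psi(y,z)|\ge\delta y^\mu/2$ once $y_m$ exceeds a constant. So the variation $Q/\bigl(\psi(y,z)\psi(y,0)\bigr)$ is bounded.
\end{proof}

\subsection{Factorization of leading terms}
We use the following facts from~\cite[Theorems 2.10 and 2.25, Corollary 2.11]{BH}. The Lorentzian property is preserved by limits, by linear substitutions with non-negative coefficients, and by derivatives in non-negative directions. A Lorentzian quadratic form has at most one positive eigenvalue. A Lorentzian polynomial has non-negative coefficients, and its support $J$ is \emph{M-convex}: if $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ and $\alpha-\epsilon_i+\epsilon_j\in J$. Here the $\epsilon_i$ are the unit vectors.

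We also use the greedy property of M-convex sets~\cite[Chapter 4]{Mu}: for any chain of sets of indices $S_k$, one element of $J$ maximizes all the $\alpha(S_k)$ at once.

The next lemma is an analogue of the partial factorization of Symanzik polynomials, see~\cite{Br,Pi}. It may be known to specialists.

\begin{lem}\label{lem:fact}
Let $P(\xi,\eta)$ be a non-zero Lorentzian polynomial in two groups of variables. Its part of highest degree in $\xi$ is a product $f(\xi)g(\eta)$.
\end{lem}

\begin{proof}
Let $P_0$ be this part, of bidegree $(k,l)$. We may assume that $k,l\ge1$. The polynomial $P_0=\lim_{t\to\infty}t^{-k}P(t\xi,\eta)$ is Lorentzian. For positive vectors $\xi^i$ and $\eta^j$ in the two groups, put
\[
\Theta=D_{\xi^1}\cdots D_{\xi^k}D_{\eta^1}\cdots D_{\eta^l}P_0>0 .
\]
As a function of one pair $(\xi^i,\eta^j)$, with the other arguments fixed, $\Theta$ is a Lorentzian quadratic form of the shape $(\xi^i)^\tau B\eta^j$. Such a form has $\mathrm{rank}\,B$ positive eigenvalues, so $B$ has rank one. Hence all mixed second derivatives of $\log\Theta$ in a coordinate of some $\xi^i$ and a coordinate of some $\eta^j$ vanish. So $\Theta$ is a function of the $\xi^i$ times a function of the $\eta^j$. Taking all $\xi^i=\xi$ and all $\eta^j=\eta$ gives $\Theta=k!\,l!\,P_0(\xi,\eta)$. Therefore $P_0(\xi,\eta)P_0(\mathbf 1,\mathbf 1)=P_0(\xi,\mathbf 1)P_0(\mathbf 1,\eta)$.
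\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lor}]
Let $d+1$ be the degree of $F$. Choose a basis $(u_j)$ of $W$ inside $\sC$, write $w=\sum z_ju_j$, and put
\[
P(y_0,y,z)=F\Bigl(y_0b+\sum y_iv_i+\sum z_ju_j\Bigr),\qquad\phi=P|_{y_0=0},\qquad\psi=\partial_0P|_{y_0=0}.
\]
These polynomials are Lorentzian. We check the hypotheses of Proposition~\ref{prop:crit}.

By assumption $\psi(y,0)\ne0$, so $\deg_{[m]}\psi=d$. Given a chain ending in $[m]$, the greedy property provides a monomial of $\psi$ of maximal degree in each $y_{S_k}$. It has degree $d$ in $y$, so does not involve $z$. This proves (a).

For (b), let $r=\deg_S\phi>r'=\deg_S\psi$. In $P$, keep $y_0$, set all the variables $y_S$ equal to a second variable, and set all the remaining ones equal to a third. The result is Lorentzian, and no cancellation occurs. Its support $J$ contains
\[
\alpha=(0,\,r,\,d+1-r)\qquad\text{and}\qquad\beta=(1,\,r',\,d-r').
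\]
If some element of $J$ had a smaller last coordinate than $\alpha$, the exchange property would put $(1,r,d-r)$ or $(0,r+1,d-r)$ in $J$. Both are impossible, so $P$ has degree $r$ in $(y_0,y_S)$. If $r'<r-1$, then $\beta$ has a larger last coordinate than $\alpha$, and the exchange property puts $(1,r'+1,d-r'-1)$ in $J$. This is impossible too, so $r'=r-1$.

By Lemma~\ref{lem:fact}, the part of $P$ of degree $r$ in $(y_0,y_S)$ is $f(y_0,y_S)\,g$, where $g$ involves only the other variables. Hence $\phi^S=f(0,y_S)\,g$ and $\psi^S=\partial_0f(0,y_S)\,g$, which proves (b).
\end{proof}

\begin{remark}
Proposition~\ref{prop:crit} also covers the polynomials of even order $k$ of~\cite{Pi}. Let $\psi$ and $\phi$ be Cayley's first hyperdeterminants of the restrictions to $H$ and to $H+\R\omega$ of the $k$-linear form $\sum_ey_e(e^\vee)^{\otimes k}+z$. Here $e^\vee$ is the $e$-th coordinate and $z$ is a general tensor. For either space $U$, let $U'\subset U$ be the subspace on which the coordinates in $S$ vanish. In an adapted basis, the leading part in $y_S$ is, up to a constant, the hyperdeterminant of $\sum_{e\in S}y_e(e^\vee)^{\otimes k}$ on $U/U'$ times that of the whole form on $U'$. If the two degrees $\dim U/U'$ differ, they differ by one and the two spaces $U'$ coincide, which gives (b). Condition (a) follows from $\psi(y,0)=\sum_I\det(M_I)^k\prod_{e\in I}y_e$, a sum over the maximal minors of $M$, and the greedy algorithm.
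\end{remark}

\section{Proof of Theorem~\ref{thm:mat}}

\subsection{Matroids have bounded variation}
The basis generating polynomial of a matroid is Lorentzian~\cite[Theorem 3.10]{BH}. So Theorem~\ref{thm:lor} applies to the non-negative orthant, with $b=\epsilon_e$ and $v_i=\epsilon_i$. This gives one direction of (1).

For the upper bound in (2), follow the proof of Proposition~\ref{prop:crit} with $\phi=F(y+z)$ and $\psi=\partial_eF(y+z)$. The coefficient of $z_f$ in $Q$ is
\[
\partial_eF\,\partial_fF-F\,\partial_e\partial_fF=(\partial_eF)^2\,\partial_fR_e .
\]
Each of the two products on the left has non-negative coefficients with sum at most $|\sB|^2\le4^m$. For $y_1\ge\dots\ge y_m\ge1$, each monomial which survives in their difference is at most $y^{2\mu}\le(\partial_eF)^2$. So $|\partial_fR_e|\le4^m$ there. Relabeling and homogeneity extend this to all $y>0$.

\subsection{Bounded variation forces a matroid}
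Assume that the differences in (1) are bounded. By homogeneity,
\[
\partial_fR_e(y)=\lim_{t\to\infty}\bigl(R_e(ty+\epsilon_f)-R_e(ty)\bigr),
\]
so $\partial_fR_e$ is bounded on $\R^m_{>0}$. Choose a random member $X$ of $\sB$ with probability proportional to $\prod_{i\in X}y_i$. For $e\ne f$,
\begin{equation}\label{eq:cov}
\mathrm{Cov}(1_{e\in X},1_{f\in X})=-\frac{y_f}{y_e}\,\mathbb P(e\in X)^2\,\partial_fR_e(y).
\end{equation}

Consider an edge $[1_B,1_{B'}]$ of the convex hull of the indicator vectors of $\sB$. The linear forms $\xi$ which are maximized exactly on this edge fill a non-empty open subset of the hyperplane $(1_B-1_{B'})^\perp$. Suppose that $|B\triangle B'|>2$, and take distinct $e,f\in B\triangle B'$. This hyperplane differs from $\{\xi_e=\xi_f\}$. After exchanging $e$ and $f$ if necessary, we can thus choose such a form with $\xi_e>\xi_f$.

Put $y_i=t^{\xi_i}$ and let $t\to\infty$. The law of $X$ tends to the uniform law on $\{B,B'\}$, so the left side of~\eqref{eq:cov} tends to $\pm\frac14$. The right side tends to $0$, a contradiction. Hence every edge of the polytope is parallel to some $\epsilon_i-\epsilon_j$. By the theorem of Gelfand, Goresky, MacPherson and Serganova~\cite{GGMS}, this means that $\sB$ is the set of bases of a matroid.

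\subsection{Exponential growth}
We use a family of binary matroids known for exhibiting positive correlation. For $l=3$ it gives the Seymour--Welsh matroid $S_8$; see~\cite{HSW}. Let $l\ge3$, and consider the matroid of the following $2l+2$ vectors in $\mathbb F_2^{l+1}$:
\[
e=\epsilon_0,\qquad f=\epsilon_1+\dots+\epsilon_l,\qquad\text{and the pairs }\{\epsilon_j,\ \epsilon_j+\epsilon_0\}\quad(1\le j\le l).
\]
Its bases are of four kinds.
\begin{itemize}
\item Those containing $e$ and $f$ omit one pair and meet the others once. There are $l2^{l-1}$.
\item Those containing $e$ but not $f$ meet each pair once. There are $2^l$.
\item Those containing neither include one pair and meet the others once. There are $l2^{l-1}$.
\item Those containing $f$ but not $e$ either meet each pair once, using an odd number of the vectors $\epsilon_j+\epsilon_0$, or omit one pair, include another and meet the rest once. There are $2^{l-1}+l(l-1)2^{l-2}$.
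\end{itemize}
For any matroid, write $R_e=y_e+r_e$, where $r_e=(F|_{y_e=0})/\partial_eF$ does not involve $y_e$. In our example, giving the value $1$ to the variables of all the pairs,
\[
r_e=\frac{(l^2-l+2)y_f+2l}{2ly_f+4},\qquad\partial_fr_e=\frac{2-l}{(ly_f+2)^2}.
\]
For $l=11$ we obtain a matroid $\mathsf M$ on $24$ elements, and a positive point at which $\partial_fr_e=-2$. By rescaling this point we can give $r_e$ any positive value without changing the derivative.

Now let $\mathsf M_1$ be a matroid with basis polynomial $F_1$ and distinct elements $e,f$ such that $\partial_fr_e\neq0$. In particular $f$ is neither a loop nor a coloop. Take a new copy of $\mathsf M$, with polynomial $F'$ and distinguished elements $e',f'$, and form the 2-sum along $f=e'$, see~\cite[Section 7.1]{Ox}. Its bases are the sets $(B_1\cup B')-f$, where $B_1$ and $B'$ are bases of the two matroids and exactly one of them contains $f$. So its basis polynomial is $\partial_{e'}F'\cdot F_1|_{y_f=r_{e'}}$. The new function $r_e$ is therefore obtained from the old one by substituting $y_f=r_{e'}$.

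By the chain rule and the rescaling above, the new $\partial_{f'}r_e$ can be made equal to $-2$ times any value of the old $\partial_fr_e$. Using $k$ copies of $\mathsf M$ gives a matroid on $22k+2$ elements with a partial derivative of absolute value $2^k$. Adding loops gives the lower bound in (2) for all $m\ge24$. For smaller $m$ it follows from $\partial_eR_e=1$. \qed

\end{document}
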